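# Cycles of singularities in positive characteristic: centers of maximal dimension and the critical number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauser and Perlega found purely inseparable singularities whose residual order tends to infinity under point blowups. In their examples, larger centers remove the phenomenon. We construct, in every positive characteristic, a singularity whose residual order tends to infinity although every center is a permissible center of maximal dimension, however ties are broken. We also prove that the residual order of $z^{p^e}+F$ is always bounded under point blowups if $F$ has at most three variables, and that in four variables it can be unbounded exactly when $e\ge2$ and $p^e\ne4$. Finally, we give a cycle on a threefold in which the closed point is the only permissible center.

## 1. Introduction

Consider in characteristic $2$ the hypersurface $z^2+xyw^2=0$, with exceptional divisor $xy=0$. Removing the exceptional factor from $xyw^2$ leaves a monomial of order $2$. Now blow up the origin and pass to the point $y=1$ of the $x$-chart. The equation becomes $z^2+x^2(y+1)w^2=0$, and a change of $z$ turns it into
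$$z^2+x^2yw^2=0.$$
Only $x$ is exceptional here, so the remaining order has gone up to $3$.

This number is the *residual order*. In characteristic zero it is the second entry of the usual resolution invariant, and it does not increase under permissible blowups while the order stays constant. For $f=z^{p^e}+F(x_1,\dots,x_n)$ in characteristic $p$, Moh [Mo] showed that one blowup raises it by at most $p^{e-1}$. He claimed the same bound for sequences of blowups, which is correct for $e=1$. For surfaces the increase is known to be harmless [HW, Pe].

Hauser and Perlega [HP1] refuted the general claim. They gave sequences of point blowups along which the residual order tends to infinity, with $e=3$, and with $n=5$ for $p=2$ and $n=4$ for odd $p$. They stress that their centers are not of maximal dimension, and that larger permissible centers would break their cycles; see also [HP2, Section 3, comment (c)]. Our main result is that this remedy fails in general.

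**Theorem 1.** *Let $e\ge2$ and $p^e\ne4$. For suitable $n$ there are a polynomial $f=z^{p^e}+F(x_1,\dots,x_n)$ and an exceptional divisor with the following property. Whichever rule is used to select at each stage a permissible center of maximal dimension, there is an infinite sequence of blowups obeying this rule along which the order of $f$ remains $p^e$ and the residual order tends to infinity.*

For point blowups we determine the dimension in which the phenomenon begins.

**Theorem 2.** *(a) If $n\le3$, or if $n=p^e=4$, the residual order is bounded along every sequence of point blowups preserving the order of $f$.*

*(b) If $n\ge4$, $e\ge2$ and $p^e\ne4$, there is such a sequence along which it tends to infinity.*

It was also left open in [HP1] whether point centers can be forced in a cycle. With the notion of permissibility used there, they can.

**Theorem 3.** *Let $n=3$ and $p^{e-1}\ge5$. There is an infinite sequence of point blowups, with constant order and periodic positive residual order, in which the closed point is at every stage the only permissible center.*

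These results do not disprove resolution of singularities. In Theorem 1 other centers, of smaller dimension, are permissible. In Theorem 3 the singularities are not isolated, and larger centers are excluded only by the condition on the residual factor.

We do not decide whether the residual order can tend to infinity while all centers are forced. Nor do we treat curve centers in Theorem 2(a), or the case $p^e=4$, $n\ge5$. The number of variables in Theorem 1 is large and has not been optimized.

## 2. Setting

Let $K$ be algebraically closed of characteristic $p>0$, and put
$$q=p^e,\qquad P=p^{e-1}.$$
Let $f=z^q+F$, where $F\in K[[x_1,\dots,x_n]]$ is not a $q$-th power, and let $E=V(\prod_{i\in\Delta}x_i)$. Coordinates are always chosen so that $E$ has this form. The variables $x_i$ with $i\in\Delta$ are called *exceptional* and are identified with the components of $E$.

A change of $z$ replaces $F$ by $F+h^q$. We can thus delete from $F$ all monomials which are $q$-th powers. This is called *cleaning*. For clean $F$ write
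$$F=x^rG,\qquad r_i=\operatorname{ord}_{(x_i)}F\ \ (i\in\Delta),\qquad r_i=0\ \ (i\notin\Delta).$$
The *residual order* is $d=\operatorname{ord}G$. Every monomial of a clean series survives in $F+h^q$. Hence $\operatorname{ord}F$ and the $r_i$ are the maxima of the corresponding orders over all $h$, and do not depend on the coordinates.

As in [HP1], a center $(z,\mathfrak p)$ with $\mathfrak p=(x_i:i\in\Gamma)$ is *permissible* if $f\in(z,\mathfrak p)^q$ and $G\in\mathfrak p^d$. Here we admit every coordinate system $x_1,\dots,x_n$, with $F$ cleaned in it. We usually omit $z$ when describing a center.

The blowup in the $x_j$-chart is the substitution $z\mapsto x_jz$ and $x_i\mapsto x_j(x_i+t_i)$ for $i\in\Gamma\setminus\{j\}$. A component $x_i$ of $E$ is *lost* if $i=j$ or $t_i\ne0$, and *kept* otherwise. The new divisor consists of the kept components and the new component $x_j$.

We omit the division by $x_j^q$ and write $F'$ for the cleaned total transform of $F$. This does not affect the residual order or the condition $G\in\mathfrak p^d$. In all our examples $d>q$ at every stage. So the order of the strict transform of $f$ remains $q$, and the condition $f\in(z,\mathfrak p)^q$ follows from $G\in\mathfrak p^d$.

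## 3. Behaviour of the residual order in few variables

In this section all blowups are point blowups, and no condition is imposed on $\operatorname{ord}F$.

Call a monomial *locked* if the exponent of some non-exceptional variable is not divisible by $q$. Call a clean series locked if its initial form contains a locked monomial. Put
$$\operatorname{ord}^*F=\begin{cases}\operatorname{ord}F-\frac12&\text{if $F$ is locked,}\\ \operatorname{ord}F&\text{otherwise,}\end{cases}\qquad d^*=\operatorname{ord}^*F-|r|.$$
These numbers do not depend on the coordinates. Indeed, a coordinate change followed by cleaning alters the initial form by a linear substitution and a $q$-th power. Both preserve the ring generated by the exceptional variables and the $q$-th powers of the others. The correction $\frac12$ is similar to the bonus of [HW].

The following lemma is a variant of Moh's estimate. That an increase requires two lost components is known from [Ha, HP2].

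**Lemma.** *Let $\Phi\ne0$ be a clean homogeneous polynomial, divisible by a monomial $x^s$ in the exceptional variables. After a point blowup, let $x^{s'}$ have exponent $s_u$ at each kept component $u$ and exponent $\deg\Phi$ at the new one. Put*
$$\delta=\operatorname{ord}^*\Phi-|s|,\qquad\delta'=\operatorname{ord}^*\Phi'-|s'|.$$

*(a) If $\Phi$ is locked or at most one component is lost, then $\delta'\le\delta$.*

*(b) Write $\Phi=\phi^Q$, where $Q\le P$ is a power of $p$ and $\phi$ is not a $p$-th power. Suppose that $Q$ divides $s_u$ for all kept $u$. If $N$ is a multiple of $Q$ and $\delta<N$, then $\delta'<N$.*

*Proof.* After a linear change of the non-exceptional variables, we may assume that we are in the $x_1$-chart, that only exceptional variables are translated, and that $x_1$ is exceptional unless no component is lost.

(a) If at most one component is lost, there is no translation and no cleaning. A monomial $x^sm$ of $\Phi$ becomes $x^{s'}\cdot(m|_{x_1=1})$. Either the degree of $m$ drops, or $m$ is unchanged and stays locked if it was. Hence $\delta'\le\delta$.

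In the remaining case $\Phi$ is locked and $x_1$ is exceptional. Expand $\Phi$ in the non-exceptional variables. Some locked monomial $y^\beta$ has a coefficient $x^sg\ne0$. Its coefficient in the transform is not affected by cleaning, and equals $x^{s'}$ times a series of order at most $\deg g$. Again $\delta'\le\delta$.

(b) By (a) we may assume that $\Phi$ is not locked. Write $\phi=x^\sigma\gamma$ with $\sigma_i=\lceil s_i/Q\rceil$, and put $m=\deg\gamma$. Then $Qm\le\delta<N$, so $Q(m+1)\le N$.

Choose $i$ with $x_i\partial_i\phi\ne0$. This polynomial is $x^\sigma$ times a form of degree $m$, so its total transform has order at most $|s'|/Q+m$. The derivation $x_i\partial_i$ lifts to $(x_i+t_i)\partial_i$ if $i\ne1$, and to $x_1\partial_1-\sum_{l\ne1}(x_l+t_l)\partial_l$ if $i=1$. In both cases the lift is a combination of derivations $u\partial_u$ with $u$ exceptional and $\partial_y$ with $y$ non-exceptional.

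The total transform of $\phi$ therefore contains either a monomial of degree at most $|s'|/Q+m$ which is not a $p$-th power, or a monomial of degree at most $|s'|/Q+m+1$ in which a non-exceptional variable has exponent prime to $p$. The $Q$-th power of this monomial survives cleaning, and is locked in the second case. Thus $\delta'\le Q(m+1)-\frac12<N$. ∎

In particular, non-zero clean series have non-zero transforms. For a component $u$, let $F_u$ be the sum of the terms of $F$ with $u$-exponent $r_u$. If $u$ is kept, then $F'_u$ is the transform of $F_u$, and $r_u$ is unchanged. If $u$ is the new component, then $F'_u=\Phi'$, where from now on $\Phi$ is the initial form of $F$.

So the lemma with $s=r$ bounds the next value of $d^*$. For $e=1$ it shows that $\lfloor d^*\rfloor$ never increases, which recovers Moh's bound for point blowups in all dimensions.

*Proof of Theorem 2(a).* Adding unused variables, we may assume $n=3$ or $n=q=4$. Let $e\ge2$. By induction on $e$, the residual orders of the transforms of $F$ taken modulo $P$-th powers are bounded by a constant $C$. If $F$ is a $P$-th power, put $C=0$.

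Call a component $u$ *low* if $F_u$ is not a $P$-th power. This holds whenever $P\nmid r_u$, and it persists while $u$ is kept. The new component is low exactly when $\Phi$ is not a $P$-th power. If, after a blowup, all components are low, then cleaning modulo $P$-th powers does not change $r$, and so $d\le C$.

Choose a multiple $N$ of $P$ larger than $C$ and the initial residual order. Put
$$T=N+(n-3)(P-1),$$
and call a stage *high* if $d^*\ge T$. The initial stage is not high. We show that $d<T+P$ at all high stages.

At each stage put $s_u=P\lceil r_u/P\rceil$, and consider the condition

$(*)$ there is a component $x$ such that $F_x$ is a $P$-th power and $\operatorname{ord}^*F_x-|s|<N$.

Part (b) of the lemma gives:

$(\dagger)$ if $\Phi$ is a $P$-th power and $\operatorname{ord}^*\Phi-|s|<N$, then the next stage satisfies $(*)$.

*Step 1. At a high stage satisfying $(*)$, all components other than $x$ are low, and*
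$$T\le d\le\operatorname{ord}F_x-|r|<T+P.\tag{1}$$

Let $k$ be the number of components with $P\nmid r_u$. The component $x$ is not among them, and $|s|-|r|\le k(P-1)$. The number $\operatorname{ord}F_x-|s|$ is a multiple of $P$ and is at most $N$.

If it is at most $N-P$, then $T\le N-P+k(P-1)$, which forces $k=n-1$. If it equals $N$, then $F_x$ is locked, so there are at most $n-1$ components. Now $T\le N-\frac12+k(P-1)$ forces $k=n-2$. In both cases all components other than $x$ are low, and $\operatorname{ord}F_x-|r|\le N+(n-2)(P-1)<T+P$.

*Step 2. If a high stage satisfies $(*)$ and the next stage is high, then the next stage satisfies $(*)$.*

If $\Phi$ is a $P$-th power, use $(\dagger)$. Otherwise the new component is low. Then $x$ is kept, since else all components would be low and the next residual order would be at most $C$. By (1), $\operatorname{ord}F_x$ is the least multiple of $P$ which is at least $\operatorname{ord}F$. Part (b) of the lemma, applied to the initial form of $F_x$, therefore gives $(*)$ with the same $x$.

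*Step 3. The case $n=3$.*

Here $T=N$. Consider a blowup leading from a stage which is not high to a high one. Suppose that $\Phi$ is not a $P$-th power. The new component is then low, so some kept component $u$ is not low, and $P\mid r_u$. By part (a) of the lemma two components are lost, so $u$ is the only kept one. Part (b), applied to $x^r$, now shows that the next stage is not high, a contradiction.

Hence $\Phi$ is a $P$-th power and $(\dagger)$ applies. By Step 2 every high stage satisfies $(*)$, and (1) gives the bound.

*Step 4. The case $n=q=4$.*

Here $N$ is even and $T=N+1$. Call a component *even* if $r_u$ is even. We claim that every high stage satisfies $(*)$ or one of the following conditions, each of which gives $d<T+P$:

1. All components are even and $d^*<N+2$.
2. We have $d=N+1$, and in some monomial of the initial form of $G$ an even component has odd exponent.

Consider a blowup from a stage which is not high to a high one. By part (a) of the lemma, $\Phi$ is not locked, so $d\le N$. By part (b) with $Q=1$, $\Phi$ must be a square. If some component is not even, $(\dagger)$ applies. Otherwise part (b), with the bound $N+2$, gives condition 1.

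Next let a high stage satisfy condition 1. If $d^*=N+\frac32$, then $\operatorname{ord}F$ is even, and condition 1 persists by part (a). Otherwise $d^*=d=N+1$ is odd, and condition 2 holds.

Finally assume condition 2. Divide $\Phi$ by the square $\prod_{u\text{ even}}u^{r_u}$, delete its square monomials, and regard the even components as non-exceptional. The result is locked for $q=2$. By part (a) for $q=2$, the next residual factor contains a monomial of degree at most $N$, or one of degree $N+1$ with odd exponent in a non-exceptional variable or a kept even component. If the next stage is high, condition 2 therefore holds again. ∎

## 4. Examples of cycles

In all examples we have, up to $q$-th powers,
$$F=H^P+\sum U_iB_i.$$
Here $H$ is a monomial which is not a $p$-th power, the $B_i$ are monomials which are not $q$-th powers, and the $U_i$ are arbitrary units. None of the monomials $H^P,B_i$ divides another. The cleaned series then contains each of them and lies in the ideal they generate, so $r$ and $d$ can be read off from them.

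Only exceptional variables will be translated, always by $1$. A blowup turns $H$ into $H_1U$, where $H_1$ is a monomial and $U$ is a product of powers of the factors $x_i+1$. There are two cases.

- If $H_1$ is not a $p$-th power, we absorb $U$ by rescaling a variable whose exponent in $H_1$ is prime to $p$.
- If $H_1$ is a $p$-th power, then some translated variable $y$ had exponent prime to $p$ in $H$. We take $U-1$ as the new coordinate $y$. Then $H^P$ becomes $H_1^P+(H_1y)^P$, and the first summand is a $q$-th power. So $H$ is replaced by $H_1y$. We call this a *jump*.

These coordinate changes alter the other terms only by units.

In the first two examples $F=x^r(A+\text{unit}\cdot B)$, with coprime monomials $A,B$ and $x^rA=H^P$. The tables show $A$, $B$ and $H$ after each row, with the exponents of $H$ taken modulo $p$. They are computed as follows. In $A$ and $B$, the new exponent of the chart variable is the degree of the monomial in the variables of the center, minus $d$. In $H$ it is that degree itself. Translated variables are deleted.

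### First example: point blowups in four variables

Let $P\ge3$, which means $e\ge2$ and $q\ne4$. The variables are $x,y,v,w$. Start with
$$f=z^q+x^{q-P}y^Pw^q+x^{2q-1},\qquad E=V(xw).$$
This is row (0) below with $b=q$. Put $c=b+P-2$ and $k=p(c+P)-1$. All centers are points.

| | blowups | $A$ | $B$ | $H$ |
|---|---|---|---|---|
| (0) | start | $w^by^P$ | $x^{c+1}$ | $x^{-1}y$ |
| (1) | $c-1$ times $v$-chart | $w^by^Pv^{c-1}$ | $x^{c+1}$ | $x^{-1}y$ |
| (2) | $w$-chart, $v\mapsto v+1$ | $w^cy^P$ | $x^{c+1}$ | $x^{-1}y$ |
| (3) | $P$ times $y$-chart | $w^c$ | $x^{c+1}$ | $x^{-1}y$ |
| (4) | $k-1$ times $v$-chart | $w^c$ | $x^{c+1}v^{k-1}$ | $x^{-1}y$ |
| (5) | $x$-chart, $y\mapsto y+1$, $v\mapsto v+1$ (jump) | $w^cy^P$ | $x^k$ | $y$ |
| (6) | $p-1$ times $x$-chart | $w^cy^P$ | $x^{c+P-1}$ | $x^{-1}y$ |

At each stage, the exponents of $w$ in $A$ and of $x$ in $B$ form one of the pairs $(b,b+P-1)$, $(c,c+1)$, $(c,i(c+P)-1)$. They are never both divisible by $p$. As $x^rA$ is a $p$-th power, $x^rB$ is not, as required.

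Row (6) is row (0) with $b$ replaced by $c>b$, and $d\ge c$ throughout the cycle. Iterating it gives $d\to\infty$. Additional unused variables change nothing. This proves Theorem 2(b). ∎

The mechanism is that of [HP1]: one jump, together with long runs which rebuild the equation. The arrangement above loses only $2$ of the $P$ units gained in the jump.

### Second example: centers of maximal dimension

Let again $P\ge3$. We first construct a cycle in six variables in which a non-exceptional variable belongs to the center only when permissibility requires it. We then multiply $F$ by a $q$-th power which makes the chosen centers the largest ones.

**The cycle.** The variables are $x,y,v,w,s,t$, and all but $y$ are exceptional at the start. Put $g=P-2$. For a multiple $b\ge qg$ of $g$, put $a=b+g$ and $k=p(a+P-1)-1$. Start with $b=qg$ and
$$F=x^{q-P}(w^by^P+x^at).$$
Each center is generated by the six variables except those listed as omitted.

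| | blowups | omitted | $A$ | $B$ | $H$ |
|---|---|---|---|---|---|
| (0) | start | | $w^by^P$ | $x^at$ | $x^{-1}y$ |
| (1) | $g$ times $s$-chart | | $w^by^Ps^g$ | $x^at$ | $x^{-1}y$ |
| (2) | $y$-chart | | $w^by^{g+1}s^g$ | $x^at$ | $x^{-1}$ |
| (3) | $p-1$ times $s$-chart | | $w^by^{g+1}s^g$ | $x^at$ | $x^{-1}s$ |
| (4) | $a/g$ times $v$-chart, then $w$-chart | | $v^aw^{a+g}y^{g+1}s^g$ | $x^at$ | $x^{-1}s$ |
| (5) | $w$-chart | $v,s,y$ | $v^aw^{g-1}y^{g+1}s^g$ | $x^at$ | $x^{-1}w^{-1}s$ |
| (6) | $g-1$ times $w$-chart | $s,y$ | $v^ay^{g+1}s^g$ | $x^at$ | $x^{-1}w^2s$ |
| (7) | $g$ times $s$-chart | $y$ | $v^ay^{g+1}$ | $x^at$ | $x^{-1}w^2s^{-1}$ |
| (8) | $g+1$ times $y$-chart | | $v^a$ | $x^at$ | $x^{-1}w^2s^{-1}$ |
| (9) | $w$-chart | $t$ | $v^a$ | $x^at$ | $x^{-1}s^{-1}$ |
| (10) | $k-1$ times $s$-chart, then $x$-chart, $s\mapsto s+1$ (jump) | | $v^as^P$ | $x^kt$ | $s$ |
| (11) | $p-1$ times $x$-chart | | $v^as^P$ | $x^{a+g}t$ | $x^{-1}s$ |

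The last column uses $g\equiv-2$ and $k\equiv-1$ modulo $p$. The monomial $x^rB$ has $t$-exponent $1$, so it is never a $q$-th power.

The residual order before each blowup is $a+1$ in rows (1)–(8), $a$ in rows (9) and (10), and $a+P$ in row (11). Both $A$ and $B$ have at least this degree in the variables of the center, so all centers are permissible. Row (11) is row (0) with $b$ replaced by $b+g$ and $(w,y)$ exchanged with $(v,s)$. Hence the cycle can be repeated, and $d\to\infty$.

**Labels.** Give the component created by the $i$-th blowup of row $j$ in the $\nu$-th round the label $(\nu\bmod4,\,j,\,i)$. In the two *long rows* (4) and (10), record $i$ only modulo $2$. The component $t$ gets a label of its own. We discard the first two rounds.

There are finitely many labels. Every component other than $t$ is lost at the latest in the round after its creation. A new component never receives a label present just before its creation. The parity of the length of a long row depends only on $\nu\bmod2$.

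The *pattern* of a stage is the pair $(X,\lambda)$, where $X$ is the set of labels of the exceptional variables in the next center, and $\lambda$ is the next label to be assigned. Rounds congruent modulo $4$ show the same patterns.

*Claim. Let a stage have pattern $(X,\lambda)$. If $(X',\lambda')$ is a different pattern and all labels of $X'$ are present at this stage, then $|X'|<|X|$.*

Call the given stage $\beta$, and let $\alpha$ be a stage with pattern $(X',\lambda')$. By the table, $X'$ contains the label of the newest component at $\alpha$. Shifting $\alpha$ by a multiple of four rounds, we may assume that the component carrying this label at $\beta$ was created in the same row of the same round.

Suppose that $\alpha$ lies inside a long row, that is, between two of its blowups. Then $X'$ contains the label of the component $w$ or $x$ which is lost at the end of that row. So $\beta$ lies inside the same row, at a position of the same parity. The two patterns then agree, contrary to assumption.

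Thus $\alpha$ is not inside a long row. If $\beta$ precedes $\alpha$, the newest label at $\alpha$ has been assigned twice in one row. So $\alpha$ directly follows a long row and $\beta$ lies inside it. Then $|X'|\le5<6=|X|$.

If $\beta$ comes after $\alpha$, the blowup at $\alpha$ loses no component, since the label of a lost component would belong to $X'$ and be absent at $\beta$. So it is blowup (2). The following blowup loses $s$, so $\beta$ is the stage directly after (2). Then $|X'|=5<6=|X|$. This proves the claim.

**The auxiliary factor.** Introduce a new variable $u$ and, for each pattern $\pi=(X,\lambda)$, a block of $40-3|X|$ new variables. All of them are non-exceptional. Let $J_\pi$ be the ideal generated by the block of $\pi$.

For a label $\ell$, let $x_\ell$ be the exceptional variable currently carrying it, and put $x_\ell=1$ if there is none. Define
$$I_\ell=x_\ell\prod_\pi J_\pi^{\,\varepsilon(\ell,\pi)},\qquad
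\varepsilon\big(\ell,(X,\lambda)\big)=\begin{cases}0&\text{if }\ell\in X,\\2&\text{if }\ell=\lambda,\\1&\text{otherwise.}\end{cases}$$
Let $m$ run through the minimal monomial generators of all the $I_\ell$, and put
$$\Lambda=u\prod_m(u+\text{unit}\cdot m),\qquad f=z^q+F\Lambda^q.$$
At the start, all units here and in $F$ may be taken equal to $1$. In any coordinates, cleaning commutes with multiplication by $\Lambda^q$. Hence $f$ has residual order $d+q\operatorname{ord}\Lambda$, where $d$ still refers to $F$.

At a stage with pattern $\pi=(X,\lambda)$, let $Z$ be the center generated by $u$, by $J_\pi$ and by the variables prescribed in the table. Every factor of $\Lambda$ has order $1$ at the origin and vanishes on $Z$. So $Z$ is permissible.

Blow up $Z$, with the chart and translation given in the table. The generators of $I_\lambda$ have order $2$ along $Z$, and all other generators have order $1$. After each factor of $\Lambda$ is divided by the new exceptional variable, the generators of $I_\lambda$ have gained that variable. If $\ell$ labels a lost component, the factor $x_\ell$ has become a unit. Nothing else changes. Thus $\Lambda$ again has the stated form and the same order, and the residual order of $f$ tends to infinity along this sequence.

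**The centers have maximal dimension.** Let $Y=V(\mathfrak p)$ be any permissible center, in any coordinates, with $\dim Y\ge\dim Z$. Orders along $Y$ are additive and are bounded by the orders at the origin. Therefore
$$F+h^q\in x^r\mathfrak p^d\ \text{ for some }h,\qquad Y\subset W:=V\Big((u)+\sum_\ell I_\ell\Big).$$

The set $W$ is a union of coordinate subspaces. Since $x_\lambda=1$, at least one whole block vanishes on each irreducible component of $W$. If two blocks vanish, the component has codimension at least $45$. If only the block of $\pi'=(X',\lambda')$ vanishes, then all labels of $X'$ must be present, and the component is
$$W_{\pi'}=V(u,\,J_{\pi'},\,x_\ell:\ell\in X'),$$
of codimension $41-2|X'|$. By the claim, the dimension of $W_\pi$ exceeds that of every other component by at least $2$. As $\dim Z\ge\dim W_\pi-1$, we get $Y\subset W_\pi$.

If all six original variables are exceptional, then $W_\pi=Z$, and so $Y=Z$.

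Otherwise the next blowup belongs to row (1), (2) or (11). Exactly one of the six variables is non-exceptional; call it $y$. All exceptional variables vanish on $W_\pi$, and $Z=W_\pi\cap V(y)$. Write $A=A_0y^P$. The table shows that $\deg A_0<d$.

Expand $F+h^q$ in the exceptional variables. The coefficient of $x^rA_0$ must lie in $\mathfrak p$, because $\deg A_0<d$. This coefficient equals $(y+h_0^p)^P$ for a series $h_0$, and $h_0=0$ unless $x^rA_0$ is a $q$-th power. Hence
$$Y=W_\pi\cap V(y+h_0^p).$$
Taking $y+h_0^p$ as the new coordinate $y$ preserves the form of $\Lambda$, and that of $F$ up to a $q$-th power. In these coordinates $Y=Z$.

So $Z$ has maximal dimension, and every permissible center of maximal dimension is $Z$ in suitable coordinates. Whichever one is selected, the cycle can be continued. This proves Theorem 1. ∎

### Third example: forced point centers in three variables

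Let $P\ge5$ and $k=q+P-2$. The variables are $x,y,w$. The component $w$ is exceptional and is always kept. For a monomial $m=x^\alpha y^\beta$ consider
$$F=A+\text{unit}\cdot B+\text{unit}\cdot C,$$
where now
$$A=H^P,\qquad B=A\cdot\frac mw\Big(\frac w{xy}\Big)^P,\qquad C=B\Big(\frac mw\Big)^k.$$
Start with $E=V(xw)$ and $H=x^pw^py$, and with $m=x^{p+1}$ for odd $p$ and $m=x^5$ for $p=2$. Then $A,B,C$ are monomials with $w$-exponents $q$, $q+P-1$ and $1$. In particular $B$ and $C$ are never $q$-th powers.

A point blowup in the $x$- or $y$-chart without translation leaves $xy/w$ unchanged. It replaces the exponent of the chart variable in $m$ by $\alpha+\beta-1$, and preserves the form of $F$. A jump in the $x$-chart with $y\mapsto y+1$ also preserves this form, with $m$ replaced by $x^{\alpha+\beta-1}$. Indeed, the factor $y^P$ removed from $A/B$ by the translation is restored by the jump. We obtain the following cycles.

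| $p$ odd | $m$ | $H$ |
|---|---|---|
| start | $x^{p+1}$ | $y$ |
| $\frac{p-1}2$ times $x$-chart | $x^{(p+3)/2}$ | $x^{(p-1)/2}y$ |
| $y$-chart | $x^{(p+3)/2}y^{(p+1)/2}$ | $x^{(p-1)/2}y^{(p+1)/2}$ |
| $x$-chart, $y\mapsto y+1$ (jump) | $x^{p+1}$ | $y$ |

| $p=2$ | $m$ | $H$ |
|---|---|---|
| start | $x^5$ | $y$ |
| twice $x$-chart | $x^3$ | $y$ |
| $y$-chart | $x^3y^2$ | $y$ |
| $x$-chart | $x^4y^2$ | $xy$ |
| $x$-chart, $y\mapsto y+1$ (jump) | $x^5$ | $y$ |

At every stage $\alpha\ge2$. Either $y$ is non-exceptional and $\beta=0$, or $y$ is exceptional and $2\le\alpha,\beta<P$. The exponent vectors with respect to $(w,x,y)$ are
$$A/B:\ (1-P,\ P-\alpha,\ P-\beta),\qquad C/B:\ (-k,\ k\alpha,\ k\beta).$$
So none of $A,B,C$ divides another, and $d$ is periodic and larger than $q$.

A permissible center of positive dimension contains a permissible curve. Suppose that $V(\mathfrak p)$ is such a curve, so that
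$$G_h:=(F+h^q)/x^r\in\mathfrak p^d$$
for some $h$. The monomials $A,B,C$ all occur in $F+h^q$.

First let the curve be a coordinate axis. Among $A,B,C$, a monomial of least degree must then have both the least exponent in the variable of this axis and the least degree in the other two variables. This fails in each case:

- For the $w$-axis, only $C$ has least $w$-exponent, but $\deg C>\deg B$.
- For the $y$-axis, only $A$ has least degree in $(w,x)$, but its $y$-exponent exceeds that of $B$.
- For the $x$-axis, the least degree in $(w,y)$ is attained only by $C$ if $\beta=0$, and only by $A$ if $\beta\ge2$. In both cases the $x$-exponent of this monomial exceeds that of $B$.

Other curves having normal crossings with $E$ exist only when $y$ is non-exceptional. They have the form $V(w,y-\varphi(x))$ or $V(x,y-\varphi(w))$. In this situation only $C$ contributes to $G_h|_{w=0}$, which is therefore a unit times $x^i$ with $i>d$.

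Thus $G_h$ does not vanish on a curve of the first kind. For a curve of the second kind, the initial form of $G_h$ would be a non-zero form of degree $d$ in $x$ and $y-\varphi'(0)w$. Such a form does not vanish modulo $w$, which contradicts $i>d$. Hence the closed point is the only permissible center at every stage. This proves Theorem 3. ∎
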